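\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\cg}{\mathcal G}
\newcommand{\ocg}{\mathring{\mathcal G}}
\newcommand{\cf}{\mathcal F}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Lb}{\mathrm{Lip}_b(\mathcal X)}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Test Functions and Besov and Triebel-Lizorkin Spaces on RD-Spaces
without Reproducing Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad Let $\cx$ be an RD-space. Yang and Zhou proved
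that the spaces of test functions on $\cx$ do not depend on the regularity
parameter $\epsilon$, and that an inhomogeneous Besov or Triebel-Lizorkin
norm is equivalent to the homogeneous norm plus a local Hardy norm. This
paper gives short elementary proofs of both theorems, for the full ranges of
indices. The first follows from a truncation and an infimal convolution, and
the second from a scalar recursion along the scales $2^{-\ell^2}$. No
Calder\'on reproducing formula, maximal theorem or reverse doubling is used.

\smallskip
{\it Key words and phrases.} RD-space, test function, Besov space,
Triebel-Lizorkin space, local Hardy space.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Han, M\"uller and Yang \cite{hmy} developed Besov and Triebel-Lizorkin spaces
on a large class of metric measure spaces, with Calder\'on reproducing
formulae as the basic tool; see \cite{awyy,zayyy} for later developments.
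Two structural theorems of this theory are the main results of Yang and Zhou
\cite{yz}. The purpose of this paper is to derive both directly from the
definitions.

We begin with the setting. Let $(\cx,d)$ be a metric space and $\mu$ a regular
Borel measure giving each ball $B(x,t)\equiv\{y:\ d(x,y)<t\}$, $t>0$, a finite
positive measure. Write $V_t(x)\equiv\mu(B(x,t))$ and
$V(x,y)\equiv\mu(B(x,d(x,y)))$.

\begin{defn}\label{d1.1}
One calls $\cx$ a {\it space of homogeneous type} of ``dimension'' $n>0$ if,
for some constant $C_1$,
\begin{equation}\label{1.1}
V_{\lambda t}(x)\le C_1\lambda^nV_t(x)\qquad(x\in\cx,\ t>0,\ \lambda\ge1).
\end{equation}
It is an {\it RD-space} if, in addition, there are $a_0,C_2>1$ with
$V_{a_0t}(x)\ge C_2V_t(x)$ whenever $x\in\cx$ and
$0<t<\operatorname{diam}(\cx)/a_0$.
\end{defn}

Only \eqref{1.1} is assumed below. Fix $x_1\in\cx$ and put
$$\rho(x)\equiv1+d(x_1,x),\qquad W(x)\equiv V_1(x_1)+V(x_1,x).$$

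\begin{defn}\label{d1.2}
For $\beta\in(0,1]$ and $\gamma>0$, the Banach space $\cg(\beta,\gamma)$ of
{\it test functions} consists of those $\varphi:\cx\to\mathbb C$ for which
there is a $C\ge0$ such that
\begin{equation}\label{1.2}
|\varphi(x)|\le\frac{C}{W(x)\rho(x)^\gamma},\qquad
|\varphi(x)-\varphi(y)|\le\left[\frac{d(x,y)}{\rho(x)}\right]^\beta
\frac{C}{W(x)\rho(x)^\gamma}
\end{equation}
whenever $d(x,y)\le\rho(x)/2$. The norm of $\varphi$ is the least such $C$.
The functions with integral zero form the subspace $\ocg(\beta,\gamma)$.
For $0<\beta,\gamma<\epsilon\le1$, the closures of $\cg(\epsilon,\epsilon)$
and $\ocg(\epsilon,\epsilon)$ in $\cg(\beta,\gamma)$ are denoted by
$\cg_0^\epsilon(\beta,\gamma)$ and $\ocg_0^\epsilon(\beta,\gamma)$.
\end{defn}

Let $\Lb$ be the space of Lipschitz functions with bounded support. The first
result contains \cite[Theorem 1.1]{yz}.

\begin{thm}\label{t1.1}
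Let $0<\beta,\gamma<\epsilon\le1$. Then $\cg_0^\epsilon(\beta,\gamma)$ and
$\ocg_0^\epsilon(\beta,\gamma)$ are the closures in $\cg(\beta,\gamma)$ of
$\Lb$ and of $\{u\in\Lb:\ \int_\cx u\,d\mu=0\}$, respectively. In particular,
if also $\beta,\gamma<\widetilde\epsilon\le1$, then
$$\cg_0^\epsilon(\beta,\gamma)=\cg_0^{\widetilde\epsilon}(\beta,\gamma)
\quad\text{and}\quad
\ocg_0^\epsilon(\beta,\gamma)=\ocg_0^{\widetilde\epsilon}(\beta,\gamma).$$
\end{thm}

Section \ref{s2} contains the proof.

The second result is \cite[Theorem 1.2]{yz}, stated there for RD-spaces of
infinite measure. It relates the spaces $B^s_{p,q}(\cx)$ and $F^s_{p,q}(\cx)$
to the local Hardy space $h^p(\cx)\equiv F^0_{p,2}(\cx)$; see Definition
\ref{d3.2} below.

\begin{thm}\label{t1.2}
Let $s\in(0,1)$ and $p\in(n/(n+s),\infty)$. Let $\{S_k\}_{k\in\zz}$ be as in
Definition \ref{d3.1}, and $D_k\equiv S_k-S_{k-1}$.

{\rm(i)} For $q\in(0,\infty]$, a distribution $f$ lies in $B^s_{p,q}(\cx)$
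exactly when $f\in h^p(\cx)$ and
$$J_1\equiv\bigg\{\sum_{k\in\zz}2^{ksq}\|D_kf\|_{L^p(\cx)}^q\bigg\}^{1/q}$$
is finite, and $\|f\|_{B^s_{p,q}(\cx)}\sim\|f\|_{h^p(\cx)}+J_1$.

{\rm(ii)} For $q\in(n/(n+s),\infty]$, a distribution $f$ lies in
$F^s_{p,q}(\cx)$ exactly when $f\in h^p(\cx)$ and
$$J_2\equiv\bigg\|\bigg\{\sum_{k\in\zz}2^{ksq}|D_kf|^q\bigg\}^{1/q}
\bigg\|_{L^p(\cx)}$$
is finite, and $\|f\|_{F^s_{p,q}(\cx)}\sim\|f\|_{h^p(\cx)}+J_2$.
\end{thm}

This is proved in Section \ref{s3}. The difficulty lies in the terms with
$k\le0$ when $p<1$. They are handled by Proposition \ref{p3.1}, which bounds
$S_kf$ by an average of a power of $\sup_{j\ge1}|S_jf|$.

\begin{rem}\label{r1.1}
(i) In \cite{yz}, Theorem \ref{t1.1} is deduced from the homogeneous and
inhomogeneous continuous Calder\'on reproducing formulae of \cite{hmy}.
Theorem \ref{t1.2} is deduced from a discrete reproducing formula, almost
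orthogonality estimates and the vector-valued maximal inequality. The proofs
below need none of these tools, and they treat the two scales of spaces
together. Characterizations of the inhomogeneous spaces without reverse
doubling were already given in \cite{awyy}, within a theory that again rests
on reproducing formulae.

(ii) The infimal convolution of Section \ref{s2} is the classical formula of
McShane \cite{mc}. Approximating H\"older functions by Lipschitz functions
in a weaker H\"older norm is also a classical idea; see \cite{w}, and see
\cite{mo} for approximation with bounded support on normed spaces.

(iii) Proposition \ref{p3.1} belongs to the family of estimates of grand
maximal functions by radial ones, which goes back to Fefferman and Stein
\cite{fs}. Subtracting kernels of finer and finer scales from a bump function
is Uchiyama's idea \cite{u}; see also \cite{gly,mmv}. In \cite{u,gly} it gives
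exponents close to $1$. The closest result is \cite[Theorem 3.2]{yzr}, which
reaches all exponents above $n/(n+1)$ by means of a discrete reproducing
formula, under an a priori integrability assumption. Splitting $|u|$ as
$|u|^{1-r}|u|^r$ and absorbing the first factor is a standard device; see
\cite{st}. What shortens the argument here is to combine it with the scales
$2^{-\ell^2}$. Each step may then lose a fixed constant, so no error operator
has to be made small or inverted, and no sampling points have to be chosen.

(iv) It is asked in \cite[Remark 1.1(ii)]{yz} whether $L^p(\cx)$ can take the
place of $h^p(\cx)$ in Theorem \ref{t1.2} when $p<1$. Corollary \ref{c3.1}
shows that it can, the $L^p$ norm of $f$ being understood as that of
$\lim_{j\to\infty}S_jf$.
\end{rem}

We close with notation. We write $A\ls B$ for $A\le CB$, where $C$ depends
only on the structural constants and the exponents, and $A\sim B$ for
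$A\ls B\ls A$. Further dependence is shown by subscripts. Sums are read as
suprema when $q=\infty$. We put $\|u\|_p\equiv\|u\|_{L^p(\cx)}$ and
$$m_E(u)\equiv\frac1{\mu(E)}\int_Eu\,d\mu,\qquad
[u]_\beta\equiv\sup_{x\ne y}\frac{|u(x)-u(y)|}{d(x,y)^\beta}.$$

\section{Density in spaces of test functions}\label{s2}

The proof of Theorem \ref{t1.1} uses one preliminary observation: on a bounded
set, the weights in \eqref{1.2} play no role.

\begin{lem}\label{l2.1}
Let $\beta\in(0,1]$, $\gamma>0$, and let $E\subset\cx$ be bounded. For
functions $u$ vanishing outside $E$, the norms $\|u\|_{\cg(\beta,\gamma)}$ and
$\|u\|_\infty+[u]_\beta$ are equivalent, with constants depending on $E$.
\end{lem}

\begin{proof}
If $d(x,y)\le\rho(x)/2$, then $\rho(x)\le2\rho(y)$. So the left-hand sides in
\eqref{1.2} vanish for $u$ unless $\rho(x)\le2\sup_E\rho$, and there $W$ and
$\rho$ are bounded. This gives
$\|u\|_{\cg(\beta,\gamma)}\le C_E(\|u\|_\infty+[u]_\beta)$. For the converse,
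note that $W\ge V_1(x_1)$ and $\rho\ge1$. The first inequality in \eqref{1.2}
then controls $\|u\|_\infty$ and the differences with $d(x,y)>1/2$, and the
second controls the other differences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Lemma \ref{l2.1} shows that $\Lb\subset\cg(\epsilon,\epsilon)$. For the first
assertion, we must therefore approximate a given $\psi\in\cg(\epsilon,\epsilon)$
by elements of $\Lb$ in the norm of $\cg(\beta,\gamma)$. Taking real,
imaginary, positive or negative parts does not increase the left-hand sides in
\eqref{1.2}. So we may suppose that $\psi\ge0$ and
$\|\psi\|_{\cg(\epsilon,\epsilon)}\le1$.

{\it Step 1: truncation.} For $\delta>0$, let $h_\delta\equiv\min\{\psi,\delta\}$.
Then $\|h_\delta\|_{\cg(\epsilon,\epsilon)}\le1$. With
$t\equiv d(x,y)/\rho(x)\in(0,1/2]$, this says that
\begin{align*}
W(x)\rho(x)^\gamma h_\delta(x)&\le\rho(x)^{\gamma-\epsilon},\\
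W(x)\rho(x)^\gamma t^{-\beta}|h_\delta(x)-h_\delta(y)|
&\le\rho(x)^{\gamma-\epsilon}t^{\epsilon-\beta}.
\end{align*}
Let $R\ge1$. Use these bounds when $\rho(x)>R$, and use the second one also
when $t<1/R$. In all other cases use $0\le h_\delta\le\delta$ and
$W(x)\le2V_R(x_1)$. The result is
$$\|h_\delta\|_{\cg(\beta,\gamma)}\le R^{\gamma-\epsilon}+R^{\beta-\epsilon}
+2V_R(x_1)R^{\beta+\gamma}\delta .$$
Letting $\delta\to0$ and then $R\to\infty$ shows that $h_\delta\to0$ in
$\cg(\beta,\gamma)$. It thus suffices to approximate $g\equiv\psi-h_\delta\ge0$
for a fixed $\delta$. This function lies in $\cg(\epsilon,\epsilon)$ and
vanishes outside the bounded set $E\equiv\{\psi>\delta\}$. By Lemma
\ref{l2.1}, $H\equiv[g]_\epsilon<\infty$.

{\it Step 2: infimal convolution.} For $\tau>0$, let
$$g_\tau(x)\equiv\inf_{y\in\cx}\big\{g(y)+H\tau^{\epsilon-1}d(x,y)\big\}.$$
Then $0\le g_\tau\le g$ and $[g_\tau]_1\le H\tau^{\epsilon-1}$. Hence
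$g_\tau\in\Lb$, and $u\equiv g-g_\tau$ vanishes outside $E$. From
$$g(x)\le g(y)+Hd(x,y)^\epsilon\le g(y)+H\tau^{\epsilon-1}d(x,y)+H\tau^\epsilon$$
we get $0\le u\le H\tau^\epsilon$. Using this when $d(x,y)>\tau$, and the
bounds for $[g]_\epsilon$ and $[g_\tau]_1$ otherwise, we find that
$$|u(x)-u(y)|\le2H\min\{d(x,y),\tau\}^\epsilon
\le2H\tau^{\epsilon-\beta}d(x,y)^\beta .$$
By Lemma \ref{l2.1}, $g_\tau\to g$ in $\cg(\beta,\gamma)$ as $\tau\to0$. This
proves the first assertion.

{\it Step 3: integral zero.} Integration is a bounded functional on
$\cg(\beta,\gamma)$, because by \eqref{1.1},
$$\int_\cx\frac{d\mu}{W\rho^\gamma}\le1+\sum_{j=0}^\infty2^{-j\gamma}
\frac{V_{2^{j+1}}(x_1)}{V_{2^j}(x_1)}<\infty .$$
Fix $\theta\in\Lb$ with integral $1$. Given $\psi\in\ocg(\epsilon,\epsilon)$,
choose $u_i\in\Lb$ tending to $\psi$ in $\cg(\beta,\gamma)$. The functions
$u_i-(\int_\cx u_i\,d\mu)\theta\in\Lb$ have integral zero and also tend to
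$\psi$. This proves the second assertion.
\end{proof}

\section{Characterizations of $B^s_{p,q}(\cx)$ and $F^s_{p,q}(\cx)$}\label{s3}

We first give the definitions that enter Theorem \ref{t1.2}. A
{\it distribution} is an element of $(\cg_0^\epsilon(\beta,\gamma))'$ for some
$0<\beta,\gamma<\epsilon<1$. By Theorem \ref{t1.1}, it is determined by its
values on $\Lb$, and we identify distributions that agree there.

\begin{defn}\label{d3.1}
Measurable kernels $\{S_k(x,y)\}_{k\in\zz}$ form an {\it approximation of the
identity of order $1$ with bounded support} if, for some constants $a\ge1$ and
$C_3>0$ and all $k,x,y,y'$,
\begin{enumerate}
\item[(i)] $S_k(x,y)=0$ when $d(x,y)\ge a2^{-k}$, and
$|S_k(x,y)|\le C_3/[V_{2^{-k}}(x)+V_{2^{-k}}(y)]$;
\item[(ii)] when $d(y,y')\le2^{-k}$,
$$|S_k(x,y)-S_k(x,y')|+|S_k(y,x)-S_k(y',x)|
\le\frac{C_32^kd(y,y')}{V_{2^{-k}}(x)+V_{2^{-k}}(y)};$$
\item[(iii)] $\int_\cx S_k(x,z)\,d\mu(z)=\int_\cx S_k(z,y)\,d\mu(z)=1$.
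\end{enumerate}
\end{defn}

The kernels of \cite[Definition 3.1]{yz} have these properties. They also
satisfy a second difference condition, which is not needed here. By (i) and (ii),
\begin{equation}\label{3.1}
\|S_k(x,\cdot)\|_\infty+2^{-k}[S_k(x,\cdot)]_1\ls1/V_{2^{-k}}(x).
\end{equation}
Thus $S_k(x,\cdot)\in\Lb$, and $S_kf(x)\equiv\langle f,S_k(x,\cdot)\rangle$ is
defined for every distribution $f$.

Let $\mathcal Q$ be a countable family of disjoint Borel sets of positive
measure and diameter less than $1$ that covers $\cx$ up to a null set. In
\cite{hmy,yz}, $\mathcal Q$ is a fixed fine generation $\{Q_\tau^{0,\nu}\}$ of
dyadic cubes.

\begin{defn}\label{d3.2}
Let $s,p,q$ be as in Theorem \ref{t1.2}. For a distribution $f$, put
$$N(f)\equiv\bigg\{\sum_{Q\in\mathcal Q}\mu(Q)[m_Q(|S_0f|)]^p\bigg\}^{1/p}$$
and
\begin{align*}
\|f\|_{B^s_{p,q}(\cx)}&\equiv N(f)+
\bigg\{\sum_{k\ge1}2^{ksq}\|D_kf\|_p^q\bigg\}^{1/q},\\
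\|f\|_{F^s_{p,q}(\cx)}&\equiv N(f)+
\bigg\|\bigg\{\sum_{k\ge1}2^{ksq}|D_kf|^q\bigg\}^{1/q}\bigg\|_p,\\
\|f\|_{h^p(\cx)}&\equiv N(f)+
\bigg\|\bigg\{\sum_{k\ge1}|D_kf|^2\bigg\}^{1/2}\bigg\|_p .
\end{align*}
Each space consists of the $f\in(\cg_0^\epsilon(\beta,\gamma))'$ of finite
norm, for some $s<\beta<\epsilon<1$ and $\max\{n(1/p-1),0\}<\gamma<\epsilon$.
\end{defn}

Admitting smaller $\beta$ for $h^p(\cx)$ changes nothing, since a distribution
remains one when $\beta$ is increased. As in \cite{yz}, we compute the norms
with the given sequence $\{S_k\}$. On an RD-space, any other admissible
sequence gives equivalent norms; this is the well-definedness of the spaces,
established in \cite{hmy}, and it enters none of the estimates below.

For $\varphi\in\Lb$ and $j\in\zz$, define the error of approximation
$$T_j\varphi(y)\equiv\varphi(y)-\int_\cx S_j(z,y)\varphi(z)\,d\mu(z).$$

\begin{lem}\label{l3.1}
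There is a constant $K\ge1$ such that, for all $j\in\zz$ and $\varphi\in\Lb$,
\begin{equation}\label{3.2}
\|T_j\varphi\|_\infty\le K2^{-j}[\varphi]_1,\qquad
[T_j\varphi]_1\le K[\varphi]_1 .
\end{equation}
Moreover, for every distribution $f$, the function $S_jf$ is continuous and
\begin{equation}\label{3.3}
\langle f,\varphi\rangle=\langle f,T_j\varphi\rangle+\int_\cx\varphi\,S_jf\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
By Definition \ref{d3.1}(iii),
$T_j\varphi(y)=\int_\cx S_j(z,y)[\varphi(y)-\varphi(z)]\,d\mu(z)$.
Together with Definition \ref{d3.1}(i), this gives the first bound in
\eqref{3.2}, and hence the Lipschitz bound for $d(y,y')>2^{-j}$. If
$d(y,y')\le2^{-j}$, write $T_j\varphi(y)-T_j\varphi(y')$ as
$$\varphi(y)-\varphi(y')
-\int_\cx[S_j(z,y)-S_j(z,y')][\varphi(z)-\varphi(y)]\,d\mu(z).$$
The integrand vanishes outside $B(y,(a+1)2^{-j})$, and its modulus is
$\ls d(y,y')[\varphi]_1/V_{2^{-j}}(y)$. So \eqref{3.2} follows from \eqref{1.1}.

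Let $f\in(\cg_0^\epsilon(\beta,\gamma))'$. For $u$ vanishing outside a bounded
set $E$, Lemma \ref{l2.1} and the inequality
$[u]_\beta\le(2\|u\|_\infty)^{1-\beta}[u]_1^\beta$ give
\begin{equation}\label{3.4}
\|u\|_{\cg(\beta,\gamma)}\le
C_E\big(\|u\|_\infty+\|u\|_\infty^{1-\beta}[u]_1^\beta\big).
\end{equation}
By \eqref{3.4}, \eqref{3.1}, \eqref{1.1} and Definition \ref{d3.1}(ii), the map
$z\mapsto S_j(z,\cdot)$ into $\cg_0^\epsilon(\beta,\gamma)$ is continuous, and
bounded on bounded sets. In particular, $S_jf$ is continuous. Since $\cx$ is
separable by \eqref{1.1}, $\int_\cx\varphi(z)S_j(z,\cdot)\,d\mu(z)$ exists as a
Bochner integral in $\cg_0^\epsilon(\beta,\gamma)$. Point evaluations identify
it with $\varphi-T_j\varphi$, and applying $f$ gives \eqref{3.3}.
\end{proof}

The main estimate is the following. For a distribution $f$, let
$f^+\equiv\sup_{j\ge1}|S_jf|$.

\begin{prop}\label{p3.1}
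Let $r\in(n/(n+1),1]$ and $\sigma\equiv n(1/r-1)\in[0,1)$. For every
distribution $f$, every integer $k\le0$ and every $x\in\cx$,
$$|S_kf(x)|\le C2^{-k\sigma}
\left[m_{B(x,\,a2^{1-k})}\big((f^+)^r\big)\right]^{1/r},$$
where $C$ depends only on $r$, $n$, $a$, $C_1$ and $C_3$.
\end{prop}

\begin{proof}
Let $f\in(\cg_0^\epsilon(\beta,\gamma))'$. Put $R\equiv2^{-k}\ge1$,
$B\equiv B(x,2aR)$ and $M\equiv[m_B((f^+)^r)]^{1/r}$. We may suppose that
$M<\infty$. For integers $\ell\ge0$, define
\begin{align*}
B_\ell&\equiv B\big(x,a(R+1-2^{-\ell})\big)\subset B,\\
\cf_\ell&\equiv\big\{\varphi:\ \varphi=0\text{ outside }B_\ell,\
\|\varphi\|_\infty\le2^{-\ell^2},\ [\varphi]_1\le1\big\},\\
A_\ell&\equiv\frac1{\mu(B)}\sup_{\varphi\in\cf_\ell}|\langle f,\varphi\rangle|.
\end{align*}
By \eqref{3.1}, \eqref{1.1} and $k\le0$, a fixed positive multiple of
$\mu(B)S_k(x,\cdot)$ lies in $\cf_0$. So it suffices to show that
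$A_0\ls R^\sigma M$. By \eqref{3.4}, we have the a priori bound
\begin{equation}\label{3.5}
A_\ell\le C_{f,B}\,2^{-(1-\beta)\ell^2}.
\end{equation}

Fix $\ell\ge1$ and let $j\equiv\ell^2$. If $z\in B_{\ell-1}$, then
$S_j(z,\cdot)$ vanishes outside $B(z,a2^{-j})\subset B_\ell$. By \eqref{3.1}, a
fixed positive multiple of $2^{-j}V_{2^{-j}}(z)S_j(z,\cdot)$ therefore lies in
$\cf_\ell$. Since $\mu(B)\le V_{4aR}(z)\ls(2^jR)^nV_{2^{-j}}(z)$, it follows that
\begin{equation}\label{3.6}
|S_jf(z)|\le C2^j(2^jR)^nA_\ell\qquad(z\in B_{\ell-1}).
\end{equation}

Now let $\varphi\in\cf_{\ell-1}$, so that $|\varphi|\le4^\ell2^{-j}$. Write
$|S_jf|\le|S_jf|^{1-r}(f^+)^r$ and apply \eqref{3.6} to the first factor. As
$n(1-r)=\sigma r$, we obtain
\begin{align*}
\frac1{\mu(B)}\int_\cx|\varphi\,S_jf|\,d\mu
&\le4^\ell2^{-j}\big[C2^j(2^jR)^nA_\ell\big]^{1-r}M^r\\
&\le A_\ell^{1-r}\big[C4^{\ell/r}2^{-(1-\sigma)j}R^\sigma M\big]^r\\
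&\le A_\ell+C4^{\ell/r}2^{-(1-\sigma)\ell^2}R^\sigma M,
\end{align*}
where the last step is the inequality $u^{1-r}v^r\le u+v$. Also $T_j\varphi$
vanishes outside $B_\ell$, so $K^{-1}T_j\varphi\in\cf_\ell$ by \eqref{3.2}.
Taking the supremum over $\varphi$ in \eqref{3.3} gives the recursion
$$A_{\ell-1}\le(K+1)A_\ell+C4^{\ell/r}2^{-(1-\sigma)\ell^2}R^\sigma M .$$
Hence, for every $L\ge1$,
$$A_0\le(K+1)^LA_L+CR^\sigma M\sum_{\ell=1}^\infty
(K+1)^{\ell-1}4^{\ell/r}2^{-(1-\sigma)\ell^2}.$$
The series converges because $\sigma<1$. The first term tends to $0$ as
$L\to\infty$ by \eqref{3.5}, because $\beta<1$. Thus $A_0\ls R^\sigma M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $f$ be any distribution. Write $J$ for $J_1$ in case (i) and for $J_2$ in
case (ii), and $J_+$ for the same expression with $k$ restricted to $k\ge1$.
In both cases, it suffices to prove that
\begin{equation}\label{3.7}
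N(f)+J_+\sim\|f\|_{h^p(\cx)}+J,
\end{equation}
with infinite values allowed. The left-hand side is clearly at most the
right-hand side. For the converse, suppose that $N(f)+J_+<\infty$.

Let $r\equiv\min\{p,1\}$ and $\sigma\equiv n(1/r-1)$. The hypothesis
$p>n/(n+s)$ gives $\sigma<s$. Put $G\equiv\sum_{k\ge1}|D_kf|$. In both cases
$\|D_kf\|_p\le2^{-ks}J_+$ for $k\ge1$. Since $\|\cdot\|_p^r$ is subadditive,
\begin{equation}\label{3.8}
\|G\|_p\ls J_+ .
\end{equation}
Consequently $\|f\|_{h^p(\cx)}\le N(f)+\|G\|_p\ls N(f)+J_+$.

It remains to estimate $J$. Let
$\Phi\equiv\sum_{Q\in\mathcal Q}m_Q(|S_0f|)\chi_Q$, so that $\|\Phi\|_p=N(f)$.
By telescoping, $f^+\le|S_0f|+G$. By Jensen's inequality,
$\int_Q|S_0f|^r\,d\mu\le\int_Q\Phi^r\,d\mu$ for each $Q\in\mathcal Q$. If
$k\le0$, each $Q$ that meets $B(x,a2^{1-k})$ lies in $B(x,3a2^{-k})$. So
Proposition \ref{p3.1} and \eqref{1.1} give
$$|S_kf(x)|^r\ls2^{-k\sigma r}\,m_{B(x,\,3a2^{-k})}(\Phi^r+G^r).$$
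For $u\ge0$ and $t>0$, Jensen's inequality, Fubini's theorem and the relation
$V_t(x)\sim V_t(y)$ for $d(x,y)<t$ show that
\begin{equation}\label{3.9}
\int_\cx\big[m_{B(x,t)}(u^r)\big]^{p/r}d\mu(x)
\le\int_\cx u(y)^p\int_{B(y,t)}\frac{d\mu(x)}{V_t(x)}\,d\mu(y)\ls\|u\|_p^p .
\end{equation}
Applying this to $\Phi$ and to $G$, and using \eqref{3.8}, we get
\begin{equation}\label{3.10}
\|S_kf\|_p\ls2^{-k\sigma}[N(f)+J_+]\qquad(k\le0).
\end{equation}
The same bound then holds for $D_kf=S_kf-S_{k-1}f$. Let
$\nu\equiv\min\{p,q,1\}$. The $\nu$-th powers of the quasi-norms of
$\ell^q(L^p)$ and $L^p(\ell^q)$ are both countably subadditive, and so
$$J^\nu\le J_+^\nu+\sum_{k\le0}2^{ks\nu}\|D_kf\|_p^\nu
\ls[N(f)+J_+]^\nu\sum_{k\le0}2^{k(s-\sigma)\nu}.$$
The last series converges because $\sigma<s$. This proves \eqref{3.7}, and
with it both parts of the theorem.
\end{proof}

The case $k=0$ of Proposition \ref{p3.1} yields the variant announced in
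Remark \ref{r1.1}(iv).

\begin{cor}\label{c3.1}
In either part of Theorem \ref{t1.2}, let $f$ be a distribution for which the
corresponding quantity $J\in\{J_1,J_2\}$ is finite. Then
$\widetilde f\equiv\lim_{j\to\infty}S_jf$ exists almost everywhere, and the
conclusion of that part holds with $f\in h^p(\cx)$ and $\|f\|_{h^p(\cx)}$
replaced by $\widetilde f\in L^p(\cx)$ and $\|\widetilde f\|_p$. If $f$ is
given by a function integrable on balls, then $\widetilde f$ equals that
function almost everywhere.
\end{cor}

\begin{proof}
We keep the notation of the preceding proof. The bound \eqref{3.8} does not
involve $N(f)$, so $G<\infty$ almost everywhere. Hence $\widetilde f$ exists,
and almost everywhere
$$|\widetilde f|\le|S_0f|+G,\qquad f^+\le|\widetilde f|+G .$$
The first inequality, with \eqref{3.7}, \eqref{3.8} and \eqref{3.10}, gives
$\|\widetilde f\|_p+J\ls N(f)+J_+$. Conversely, let $x\in Q\in\mathcal Q$.
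Applying Proposition \ref{p3.1} with $k=0$ at each point of $Q$ gives
$\Phi(x)^r\ls m_{B(x,3a)}((f^+)^r)$. By \eqref{3.9} and the second inequality,
$$N(f)\ls\|f^+\|_p\ls\|\widetilde f\|_p+J_+ .$$
Finally, if $f$ is a function integrable on balls, then $S_jf\to f$ at its
Lebesgue points, by (i) and (iii) of Definition \ref{d3.1}.
\end{proof}

\end{document}
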